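\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[round,comma]{natbib}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator*{\argmax}{arg\,max}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ax}{Axiom}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Subjective Causality from Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Models of causal misperception assume that an agent reads data through a directed acyclic graph (DAG). We derive the graph from two axioms on choice that mention neither graphs nor causes. Her valuation of a bet on a scenario does not depend on how the alternatives to it are categorized, and her choices do not respond to unrelated records. An expected utility maximizer satisfies both if and only if she holds a fixed prior over DAGs and applies the do-operator in each. The prior is unique up to Markov equivalence, and no DAG is excluded. Among agents who fit a possibly misspecified model by maximum likelihood, the first axiom alone singles out those who use one DAG. The axiomatization extends to data generated by the agent's own choices.
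\end{abstract}
\maketitle

\section{Introduction}

Anyone who acts on the basis of past records must turn frequencies into predictions, and there are countless ways to do so. A large literature that begins with \citet{Spiegler2016} adopts one of them. The agent has a directed acyclic graph (DAG) in mind, estimates the distribution of each variable given its parents, and multiplies the estimates together. This formula is tractable and produces many familiar errors. But why should a person use it rather than some other rule, and what do we assume about her behavior when we say that she does? This paper shows that the formula follows from two forms of insensitivity to how data are presented.

We study a decision maker (DM) who sees a dataset, is told how her payoff depends on the variables in it, and picks an action. We do not suppose that she has a graph, that she orders the variables, or that she distinguishes causes from effects. We only compare her choices across datasets.

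As an illustration, take a shopkeeper who decides whether to advertise (variable $0$) and has the weekly records of foot traffic ($1$) and sales ($2$) in Table \ref{tab}. Offer her a bet that pays one if she advertises and the week brings high traffic and good sales. If her graph is $0\to1\to2$, she values the bet at $0.8\times0.64=0.512$. If it is $0\to2\leftarrow1$, so that she regards traffic as exogenous, she values it at $0.5\times0.75=0.375$. The frequency of such weeks among those with advertising is $0.6$.

\begin{table}[h]
\caption{One Hundred Weeks of Records}\label{tab}
\begin{tabular}{|l|cc|}
\hline
 & Good sales & Poor sales\\ \hline
Advertised, high traffic & 30 & 10\\
Advertised, low traffic & 5 & 5\\
Did not advertise, high traffic & 2 & 8\\
Did not advertise, low traffic & 8 & 32\\ \hline
\end{tabular}
\end{table}

The two shopkeepers disagree, but they have two things in common. First, neither revalues the bet if low traffic is subdivided into ``low'' and ``very low,'' a distinction that the bet does not involve. Second, neither changes her choices if each entry is accompanied by an entry from a statistically unrelated business. We call these properties \emph{Independence of Irrelevant Categories} and \emph{Independence of Unrelated Records}.

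Our first theorem says that these two properties are the entire content of the DAG approach. An expected utility maximizer satisfies them if and only if she holds a fixed prior over DAGs and averages their predictions about the effect of her action. The graphs, their acyclicity, the rule for interventions and the prior are all derived, and the prior is unique up to Markov equivalence. Colliders and confounders need no separate treatment.

Our second theorem characterizes the DM who uses a single DAG, in two ways. One strengthens the axiom on unrelated records. The other places her within the general theory of misspecified learning. Suppose that she fits an arbitrary statistical model by maximum likelihood, as in the Berk--Nash equilibrium of \citet{EP2016}. Then she satisfies Independence of Irrelevant Categories if and only if she acts on one fixed DAG. So any other misspecification, whether it involves hidden variables, functional forms or switching between graphs, makes her sensitive to irrelevant categories.

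Our third theorem treats a DM whose own choices generate her data. It characterizes Logit personal equilibrium for every DAG and every prior over DAGs, and identifies the prior without any assumption on which equilibrium is played.

\subsection*{Related literature}

The closest paper is \citet{ET2024}, who ask how a subjective DAG can be identified and tested from random choice. Their axiomatization covers DAGs that are perfect and unconfounded. It extracts a candidate graph from behavior, requires that candidate to have the right combinatorial form, and relates choices to its predictions. We cover all DAGs, and our axioms do not refer to a candidate. In exchange we use more variation: our analyst can change the payoffs and the categories in which data are recorded. \citet{Spiegler2017} gives a procedural foundation for perfect DAGs. \citet{Schenone2020} and \citet{HP2024} derive causal models from preferences over interventions on the variables; our DM can only choose her action. \citet{ES2026} study rules of inference that need not reduce to a DAG, and \citet{ABT2026} survey the field.

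Consistency across independent problems is a known source of functional forms. It appears in the derivations of maximum entropy by \citet{SJ1980}, of monotone additive statistics by \citet{MPST2024}, and of Logit by \citet{ST2023}. Our axiom on categories resembles the marginalization property for opinion pools \citep{McConway1981}. \citet{CMR2023} characterize the distortions of beliefs that commute with conditioning.

The proofs borrow two ideas. The extreme point argument is that of \citet{HS1955} and of the theory of the convolution equation of \citet{CD1960}. The coordinates in which we recognize a DAG are the characteristic imsets of \citet{HLS2012}. In statistics, \citet{GMS2006} show that an undirected graphical model has a rational maximum likelihood estimator exactly when it is decomposable, and \citet{Huh2014} and \citet{DMS2021} describe all discrete models with such an estimator. Our second theorem assumes neither a graph nor an algebraic model. To our knowledge, the characterizations of the DAG formula given here, including Lemma \ref{lem:dag}, are new.

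\section{Model}

\subsection{Primitives}
The variables are indexed by $N=\{0,1,\dots,n\}$, where $n\ge1$ and variable $0$ is the action. A \emph{frame} is a product $\X=\prod_{i\in N}\X_i$ of finite sets, each with at least two elements. It is \emph{binary} if each has exactly two. A \emph{scenario} is an element $x=(a,y)$ of $\X$, with $a\in\X_0$ and $y\in\X_{-0}=\prod_{i\ge1}\X_i$. A \emph{dataset} is a full-support probability distribution $q$ on some frame. For $S\subseteq N$, let $q(x_S)$ be the frequency of scenarios that agree with $x$ on $S$, so $q(x_\emptyset)=1$.

A decision problem consists of a dataset $q$ and a payoff function $u:\X\to\RR$ on its frame. A \emph{random choice rule} $\rho$ assigns to each problem a distribution $\rho(\cdot;q,u)$ on $\X_0$. We write
\[c(q,u)=\argmax_{a\in\X_0}\rho(a;q,u)\]
for the most frequent choices. A \emph{prediction} $p$ assigns to each action $a$ a distribution $p(\cdot\mid a)$ on $\X_{-0}$.

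\subsection{Causal Graphs}
For a DAG $R$ on $N$, let $R(j)$ be the set of parents of $j$. The prediction of $R$ for the intervention that sets the action to $x_0$ is \citep{Pearl1995}
\begin{equation}\label{eq:do}
q_R(x_{-0}\mid do(x_0))=\prod_{j=1}^n q(x_j\mid x_{R(j)}).
\end{equation}
Edges into $0$ do not enter this formula; let $R^*$ be $R$ without them. A \emph{v-collider} is a pair of edges $i\to k\leftarrow j$ with $i$ and $j$ distinct and not adjacent. We call $R$ and $Q$ \emph{equivalent} if $R^*$ and $Q^*$ have the same adjacencies and the same v-colliders, that is, if they are Markov equivalent \citep{VP1990}.

\subsection{Causal Prior Representation}
Given a probability distribution $\mu$ over the DAGs on $N$, let
\[U_{q,u}(a)=\sum_R\mu(R)\sum_{y\in\X_{-0}}q_R(y\mid do(a))\,u(a,y).\]

\begin{defn}
The rule $\rho$ has a \emph{causal prior representation (CPR)} $\mu$ if $c(q,u)=\argmax_aU_{q,u}(a)$ for every problem $(q,u)$. It has a \emph{single-graph CPR} if $\mu$ can be taken to be degenerate.
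\end{defn}

The same $\mu$ serves for every frame, dataset and payoff function. A single-graph CPR, restricted to an increasing payoff from one variable, is the subjective causality representation of \citet{ET2024} without their restrictions on the DAG.

\subsection{Running Example}
The shopkeeper has $n=2$, and there are ten equivalence classes of DAGs. If she gives equal weight to the two in the introduction, she values the bet at $0.4435$. When $n=1$ there are only two classes, and a CPR predicts
\begin{equation}\label{eq:cursed}
(1-\chi)\,q(y\mid a)+\chi\,q(y)
\end{equation}
for some $\chi\in[0,1]$. This is the partial cursedness of \citet{ER2005}, whose connection with DAGs is discussed by \citet{Spiegler2016}.

\subsection{Remarks on the Model}
Payoffs are measured in utility and may depend on every variable, as in \citet{Spiegler2016}. An experimenter can induce them in the usual way, by paying in chances of winning a fixed prize. Until Section \ref{sec:endo} we use only the most frequent choices, so the results apply to deterministic choice as well as to Logit or Probit.

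\section{Behavioral Foundations}

\subsection{Basic axiom}
The first axiom concerns one dataset at a time.

\begin{ax}[Standard Choice]
For every dataset $q$, actions $a,b$ and payoff functions $u,v$:
\begin{enumerate}[(i)]
\item if $\min_yu(a,y)>\max_yu(b,y)$, then $b\notin c(q,u)$;
\item if $c(q,u)\cap c(q,v)\ne\emptyset$, then $c(q,u+v)=c(q,u)\cap c(q,v)$;
\item the set $\{u':a\in c(q,u')\}$ is closed.
\end{enumerate}
\end{ax}

These are versions of dominance, independence and continuity. Conditions of this kind are known to yield expected utility \citep[cf.][]{GS2003}.

\begin{lemma}\label{lem:eu}
Standard Choice holds if and only if for each $q$ there is a prediction $\beta_q$ such that $c(q,u)=\argmax_a\sum_y\beta_q(y\mid a)u(a,y)$ for all $u$. The prediction $\beta_q$ is unique.
\end{lemma}

So far the map $q\mapsto\beta_q$ is arbitrary. It need not be continuous or bear any relation to the data.

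\subsection{Invariance axioms}
For a scenario $x$ and a number $t$, the \emph{bet} $u^{x,t}$ pays $1$ at $x$, pays $0$ at the other scenarios with action $x_0$, and pays $t$ after any other action. The DM takes the bet when $x_0\in c(q,u^{x,t})$.

A \emph{recoding} is a list $g=(g_i)_{i\in N}$ of surjections $g_i:\X_i\to\X_i'$ onto the components of another frame. It turns $q$ into the dataset $gq=q\circ g^{-1}$. It \emph{spares} $x$ if no $x_i$ is merged with another value, that is, if $g_i^{-1}(g_i(x_i))=\{x_i\}$ for every $i$.

\begin{ax}[Independence of Irrelevant Categories, IIC]
If $g$ spares $x$, then for every $q$ and $t$,
\[x_0\in c(q,u^{x,t})\iff g_0(x_0)\in c(gq,u^{g(x),t}).\]
\end{ax}

The shopkeeper's willingness to bet on high traffic and good sales does not change when categories are renamed, or when the other levels of traffic are pooled. The axiom thus excludes unpacking effects of the kind described by \citet{TK1994}. It says nothing about pooling high traffic with another level, and it allows her to treat different variables differently.

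For datasets $q$ on $\X$ and $q'$ on $\X'$, let $q\otimes q'$ be the dataset on the frame $\prod_i(\X_i\times\X_i')$ that gives frequency $q(x)q'(x')$ to $(x,x')$. Each variable now has two components, and the second components are jointly independent of the first. For functions $u$ on $\X$ and $w$ on $\X'$, let $(u\otimes w)(x,x')=u(x)w(x')$.

\begin{ax}[Independence of Unrelated Records, IUR]
For all $q,q',u$ and $a$,
\[a\in c(q,u)\iff(a,a')\in c(q\otimes q',u\otimes1)\text{ for some }a'.\]
\end{ax}

The added records do not affect payoffs and carry no information about the original ones. IUR asks that they not affect the original decision.

\subsection{Characterization}

\begin{thm}\label{thm:main}
A random choice rule has a CPR if and only if it satisfies Standard Choice, IIC and IUR. If $\mu$ is a CPR of $\rho$, then $\mu'$ is one if and only if $\mu$ and $\mu'$ give the same probability to each equivalence class of DAGs.
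\end{thm}

Any departure from the DAG model by an expected utility maximizer must therefore show up in one of two comparisons, and the analyst can make either without guessing the graph. The result also limits how the DM can respond to evidence. She may be unsure which graph is right, but the weights she gives them cannot depend on the data. Appendix \ref{app:ex} shows that neither invariance axiom can be dropped.

The proof is in the appendix; sufficiency has three steps. First, IIC implies that the predicted probability of $x$ is a fixed function $f$ of the frequencies $q(x_S)$, $S\subseteq N$. Second, the functions that also satisfy IUR form a compact convex set. If $f$ is in this set, then it is the average of its own updates on an unrelated record, and those updates are also in the set. An extreme point must equal its updates, which forces it to be a product of powers $\prod_Sq(x_S)^{\alpha_S}$. Third, such a product sums to one on every dataset only if it is (\ref{eq:do}) for some DAG.

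The third step is where acyclicity comes from. Suppose that the shopkeeper tries to combine all three pairwise associations by predicting
\[q(x_1\mid x_0)\,q(x_2\mid x_0)\,\frac{q(x_1,x_2)}{q(x_1)q(x_2)}.\]
This product is unaffected by irrelevant categories, but in Table \ref{tab} her probabilities after advertising add up to about $1.12$. We show that a failure of this kind occurs unless some variable enters the product only through one conditional probability, as a variable without children would. Removing that variable and repeating the argument builds the graph.

\section{Revealing a Single Causal Model}

A DM who is unsure of the graph treats unrelated records as related, because the same unknown graph governs both. Her valuation of a bet on $(x,x)$ given $q\otimes q$ exceeds the square of her valuation of a bet on $x$ given $q$ by the variance, under $\mu$, of (\ref{eq:do}). The next axiom removes this effect.

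\begin{ax}[Strong IUR]
For all $q,q',u,a$ and every $w:\X'\to(0,\infty)$,
\[a\in c(q,u)\iff(a,a')\in c(q\otimes q',u\otimes w)\text{ for some }a'.\]
\end{ax}

The unrelated records may now determine the size of the stakes, and they still do not affect the decision.

We compare this DM with one who fits a general statistical model. For each frame $\X$, let $\Theta_\X$ be any set of full-support predictions. The sets for different frames need not be related. Let
\[\Theta(q)=\argmax_{p\in\Theta_\X}\sum_{a,y}q(a,y)\log p(y\mid a)\]
be the members that minimize Kullback--Leibler divergence from the data.

\begin{defn}
The rule $\rho$ has a \emph{Berk--Nash representation} if there are sets $\Theta_\X$ such that, for each $q$, the set $\Theta(q)$ is nonempty and some $\beta_q$ in its convex hull satisfies $c(q,u)=\argmax_a\sum_y\beta_q(y\mid a)u(a,y)$ for all $u$.
\end{defn}

\begin{thm}\label{thm:single}
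The following are equivalent:
\begin{enumerate}[(i)]
\item $\rho$ has a single-graph CPR;
\item $\rho$ satisfies Standard Choice, IIC and Strong IUR;
\item $\rho$ has a Berk--Nash representation and satisfies IIC.
\end{enumerate}
\end{thm}

That (i) implies a Berk--Nash representation is well known. The converse direction identifies the place of causal graphs among all misspecified models, and it does not use IUR or any smoothness of $\Theta_\X$. For example, let the DM entertain several DAGs and use whichever fits best. She has a Berk--Nash representation, so she violates IIC unless she always behaves as if she used the same DAG.

The argument rests on a symmetry. The logarithm of her prediction is the gradient of her maximized likelihood. Hence an extra observation of $x$ affects the log probability of $x'$ exactly as an extra observation of $x'$ affects that of $x$. Under IIC, this symmetry again forces a product of powers.

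\begin{rem}
Little variation in frames is needed. The sufficiency proofs use IUR and Strong IUR only for binary $q$ and $q'$. All three theorems remain true if every variable is limited to at most $k$ values, for any $k\ge4$, and those two axioms are imposed only where $q\otimes q'$ respects the limit.
\end{rem}

\section{Endogenous Datasets}\label{sec:endo}

Now suppose that the analyst cannot choose the dataset. She offers a \emph{menu} $\ell$, which gives a full-support distribution $\ell(\cdot\mid a)$ on $\X_{-0}$ for each action in a frame, together with a payoff function $u$. She observes choice frequencies $\sigma(\cdot;\ell,u)$. These generate the dataset
\[q^{\ell,u}(a,y)=\sigma(a;\ell,u)\,\ell(y\mid a).\]

\begin{defn}
The rule $\sigma$ has an \emph{Endogenous CPR} $\mu$ if it has full support and, for every $\ell$, $u$ and $a$,
\[\sigma(a;\ell,u)=\frac{\exp U_{q,u}(a)}{\sum_b\exp U_{q,u}(b)},\qquad\text{where }q=q^{\ell,u}.\]
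\end{defn}

This is the Logit personal equilibrium of \citet{ET2024}, with an arbitrary prior over DAGs. There may be several equilibria, and any of them may be played. The difficulty is that changing payoffs to elicit a prediction also changes the data on which it rests.

Small stakes resolve this. Given a dataset $q$ and a payoff function $v$, let $\sigma^\epsilon$ be the choice frequencies from the menu $\ell(y\mid a)=q(y\mid a)$ with payoffs $\log q(a)+\epsilon v(a,y)$. The first term is a sure bonus that steers the action frequencies toward those in $q$. Define
\[L_{q,v}(a,b)=\lim_{\epsilon\downarrow0}\frac1\epsilon\left[\log\frac{\sigma^\epsilon(a)}{\sigma^\epsilon(b)}-\log\frac{q(a)}{q(b)}\right].\]

\begin{ax}[Logit Given Data, LGD]
The rule $\sigma$ has full support, the limits $L_{q,v}(a,b)$ exist and are finite, and:
\begin{enumerate}[(i)]
\item $L_{q,v+w}(a,b)=L_{q,v}(a,b)+w(a)-w(b)$ whenever $w$ depends only on the action;
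\item $\log[\sigma(a;\ell,u)/\sigma(b;\ell,u)]=L_{q,u}(a,b)$ for $q=q^{\ell,u}$.
\end{enumerate}
\end{ax}

Part (i) says that sure payments shift log odds one for one. Part (ii) says that the DM responds to large stakes as she does to small ones when the data are the same. Let $c^\sigma(q,v)$ be the set of actions $a$ with $L_{q,v}(a,b)\ge0$ for all $b$. It is nonempty because $L_{q,v}(a,b)+L_{q,v}(b,b')=L_{q,v}(a,b')$.

\begin{thm}\label{thm:endo}
The rule $\sigma$ has an Endogenous CPR if and only if it satisfies LGD and $c^\sigma$ satisfies Standard Choice, IIC and IUR. The probability of each equivalence class is unique. The prior can be taken to be degenerate if and only if $c^\sigma$ also satisfies Strong IUR.
\end{thm}

\section{Discussion}

\subsection{Perfect Graphs}
Much of the literature uses \emph{perfect} DAGs, which have no v-colliders. One more condition isolates them. Say that the DM is \emph{right on average} if $\sum_aq(a)\beta_q(x_i\mid a)=q(x_i)$ for every dataset $q$, every $i\ge1$ and every $x_i$.

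\begin{proposition}\label{prop:perfect}
A DM with CPR $\mu$ is right on average if and only if $R^*$ is perfect whenever $\mu(R)>0$.
\end{proposition}

For one DAG, this is essentially a result of \citet{Spiegler2020}. The proposition adds that the biases of different imperfect graphs cannot cancel on every dataset.

\subsection{Interpretations and limits}
We have described $\mu$ as one person's uncertainty. It can also be the distribution of graphs in a population, with $\beta_q$ the average valuation of bets. Theorem \ref{thm:main} then shows that average valuations identify the share of each equivalence class. Under either reading, predictions are linear in $\mu$, so checking whether finitely many valuations fit the model is a linear feasibility problem.

The results rely on bets that involve all the variables. If payoffs can depend on only one of them, a CPR has fewer observable implications, and we do not characterize those. We also leave open the description of the rules that satisfy Standard Choice and IIC alone.

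\appendix
\section{Proofs omitted from the main text}

\subsection{Notation}
For $x=(a,y)$, abbreviate $p(y\mid a)$ to $p(x)$ when $p$ is a prediction. The \emph{profile} of $x$ in $q$ is
\[\tau(q,x)=\big(q(x_S)\big)_{\emptyset\ne S\subseteq N}.\]
Let $P$ be the set of all profiles. Pooling all values of each variable $i$ other than $x_i$ leaves $\tau(q,x)$ unchanged, so every profile comes from a binary dataset. On a binary frame, inclusion--exclusion shows that $q\mapsto\tau(q,x)$ is an affine bijection between functions that sum to one and $\RR^{2^{n+1}-1}$. Thus $P$ is open and convex. It is closed under the coordinatewise product $s\cdot t$, since
\[\tau(q\otimes q',(x,x'))=\tau(q,x)\cdot\tau(q',x').\]

For a DAG $R$, put $f_R(s)=\prod_{j\ge1}s_{R(j)\cup\{j\}}/s_{R(j)}$, with $s_\emptyset=1$. Then (\ref{eq:do}) equals $f_R(\tau(q,x))$. For a monomial $\prod_Ss_S^{\alpha_S}$ with real exponents, define
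\[m(A)=\sum_{S\supseteq A}\alpha_S\qquad(\emptyset\ne A\subseteq N).\]
By M\"obius inversion, $m$ determines $\alpha$. For $f_R$ this function is
\begin{equation}\label{eq:imset}
m_R(A)=\sum_{j\ge1}\mathbf 1\big[\,j\in A\subseteq R(j)\cup\{j\}\,\big].
\end{equation}

\subsection{Proof of Lemma \ref{lem:eu}}
The representation clearly implies the axiom. For the converse, fix $q$ and omit it from the notation. For $z:\X_{-0}\to\RR$, let $z^a$ pay $z$ after action $a$ and $0$ after any other. Define
\[V_a(z)=\sup\{t:a\in c((z-t)^a)\}.\]
By (i), $\min z\le V_a(z)\le\max z$, and by (iii) the supremum is attained. Also $V_a(z-t)=V_a(z)-t$.

If $t>V_a(z)$, then every $b\ne a$ belongs to $c((z-t)^a)$. Otherwise, by (iii), neither $a$ nor $b$ is chosen after a small increase in the payoff of $b$. By (i) no other action is chosen either, which is impossible. Letting $t\downarrow V_a(z)$ gives $c((z-V_a(z))^a)=\X_0$.

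For any $u$, let $w(a)=V_a(u(a,\cdot))$. Then $u-w$ is a sum of payoff functions at which every action is chosen. By (ii), $c(u-w)=\X_0$, and so $c(u)=c(w)$. By (i) and (iii), $c(w)=\argmax w$. Hence
\[c(u)=\argmax_aV_a(u(a,\cdot)).\]
By (ii), every action is chosen at $(z+z'-V_a(z)-V_a(z'))^a$. Since $V_b(0)=0$, the last display gives $V_a(z+z')=V_a(z)+V_a(z')$. An additive function that lies between $\min z$ and $\max z$ is an expectation, which defines $\beta_q(\cdot\mid a)$. It is unique because
\begin{equation}\label{eq:price}
x_0\in c(q,u^{x,t})\iff t\le\beta_q(x).
\end{equation}
\hfill\qedsymbol

\subsection{Preliminary Lemmas for Theorems \ref{thm:main} and \ref{thm:single}}

\begin{lemma}\label{lem:local}
Under Standard Choice, IIC holds if and only if there is $f:P\to[0,1]$ with $\beta_q(x)=f(\tau(q,x))$ for all $q$ and $x$.
\end{lemma}

\begin{proof}
By (\ref{eq:price}), IIC says that $\beta_{gq}(g(x))=\beta_q(x)$ when $g$ spares $x$. Such a $g$ preserves the profile, which proves one direction. For the other, recode $x_i$ as $1$ and every other value of variable $i$ as $0$. This spares $x$, and the resulting dataset on $\{0,1\}^N$ is determined by $\tau(q,x)$.
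\end{proof}

Since $\beta_q$ is a prediction, this $f$ satisfies
\begin{equation}\label{eq:N}
\sum_yf\big(\tau(q,(a,y))\big)=1\quad\text{for every binary $q$ and action $a$.}
\end{equation}

\begin{lemma}\label{lem:harm}
Assume Standard Choice and IIC. Then IUR implies
\begin{equation}\label{eq:H}
\sum_yf\big(s\cdot\tau(q,(a,y))\big)=f(s)\quad\text{for every $s\in P$, binary $q$ and action $a$.}
\end{equation}
Strong IUR implies that $f(s\cdot t)=f(s)f(t)$ for all $s,t\in P$.
\end{lemma}

\begin{proof}
Take binary datasets $q,q'$ and actions $a,a'$. Write $s_y=\tau(q,(a,y))$ and $t_{y'}=\tau(q',(a',y'))$, and fix $s=s_{\bar y}$. Let $z=u^{(a,\bar y),f(s)}-f(s)$. The other action $b$ pays zero for sure under $z$, and $a$ pays zero in expectation. Hence $b$ belongs to both $c(q,z)$ and $c(q,-z)$.

Let $w=1$ under IUR, and let $w$ be any positive function under Strong IUR. Given $q\otimes q'$, some action $(b,b')$ is chosen at $z\otimes w$, and some such action is chosen at $-z\otimes w$. These actions pay zero. So the expected value of $z\otimes w$ after $(a,a')$ is both at most and at least zero:
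\[\sum_{y'}w(a',y')\Big[f(s\cdot t_{y'})-f(s)\sum_yf(s_y\cdot t_{y'})\Big]=0.\]
The numbers $f(s_y\cdot t_{y'})$ sum to one over $(y,y')$, so $w=1$ gives (\ref{eq:H}). Under Strong IUR every bracket is zero, and the sum inside it equals $f(t_{y'})$ by (\ref{eq:H}). Since $s$ and $t_{y'}$ are arbitrary profiles, $f$ is multiplicative.
\end{proof}

\begin{lemma}\label{lem:mono}
If $f:P\to[0,1]$ is not identically zero and $f(s\cdot t)=f(s)f(t)$ for all $s,t$, then $f(s)=\prod_Ss_S^{\alpha_S}$ for some real $\alpha_S$.
\end{lemma}

\begin{proof}
Let $G=\{\log s:s\in P\}$, taking logarithms coordinatewise, and let $\phi(\lambda)=f(e^\lambda)$. The set $G$ is open and closed under addition. So for $\lambda\in G$ and any vector $\xi$, we have $k\lambda+\xi=k(\lambda+\xi/k)\in G$ for all large integers $k$. In particular, $G-G$ is the whole space.

Pick $\lambda$ with $\phi(\lambda)>0$. For any $\lambda'\in G$ and large $k$, $\phi(\lambda)^k=\phi(\lambda')\phi(k\lambda-\lambda')$, so $\phi(\lambda')>0$. Thus $\log\phi$ is additive on $G$ and extends to an additive function on $G-G$. It is bounded above on an open set, so it is linear.
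\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:dag}
If $f(s)=\prod_Ss_S^{\alpha_S}$ satisfies (\ref{eq:N}), then $f=f_R$ for some DAG $R$.
\end{lemma}

\begin{proof}
\emph{Step 1: single variables.} Let the variables be independent, with probabilities $(p_i,1-p_i)$, and write $m_i=m(\{i\})$. Then (\ref{eq:N}) reads
\[p_0^{m_0}\prod_{i\ge1}\big[p_i^{m_i}+(1-p_i)^{m_i}\big]=1.\]
Each factor must be constant in its own $p_i$. Hence $m_0=0$. Differentiating the other factors twice gives $m_i\in\{0,1\}$. A factor equals $2$ if $m_i=0$ and $1$ if $m_i=1$, so $m_i=1$ for every $i\ge1$.

\emph{Step 2: a family of identities.} Let $A_1,\dots,A_r$ be nonempty subsets of $N$, with repetitions allowed. For $B\subseteq\{1,\dots,r\}$, write $A_B=\bigcup_{k\in B}A_k$. Define
\[D(A_1,\dots,A_r)=\sum_{\Pi}\ \prod_{B\in\Pi}(-1)^{|B|-1}(|B|-1)!\;m(A_B),\]
where $\Pi$ ranges over the partitions of $\{1,\dots,r\}$. We claim that
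\begin{equation}\label{eq:D}
D(A_1,\dots,A_r)=0\quad\text{if no index lies in exactly one entry of the list.}
\end{equation}

Take $\X_i=\{2,-1\}$, and let $\pi$ make the variables independent, each equal to $2$ with probability $1/3$. Then $E_\pi[x_i^d]=(2^d+2(-1)^d)/3$, which is zero for $d=1$ and positive for every other integer $d\ge0$. Put $h_k(x)=\prod_{i\in A_k}x_i$. For small $\theta\in\RR^r$, the function $q=\pi\,(1+\sum_k\theta_kh_k)$ is a dataset, with
\[q(x_S)=\pi(x_S)\Big(1+\sum_{k:A_k\subseteq S}\theta_kh_k(x)\Big).\]
By Step 1, $\prod_S\pi(x_S)^{\alpha_S}=\pi(x_{-0})$. Averaging (\ref{eq:N}) over actions with weights $\pi(x_0)$ therefore gives
\[E_\pi\exp\bigg[\sum_S\alpha_S\log\Big(1+\sum_{k:A_k\subseteq S}\theta_kh_k\Big)\bigg]=1.\]
Expand in powers of $\theta$. For nonempty $B$, the coefficient of $\prod_{k\in B}\theta_k$ in the exponent is
\[(-1)^{|B|-1}(|B|-1)!\;m(A_B)\prod_{k\in B}h_k.\]
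The coefficient of $\theta_1\cdots\theta_r$ on the left side is thus $D(A_1,\dots,A_r)\,E_\pi[h_1\cdots h_r]$, and it must be zero. The expectation is positive when no index lies in exactly one entry. This proves (\ref{eq:D}).

\emph{Step 3: null sets.} Since $D(A,A)=m(A)^2-m(A)$, the function $m$ takes values in $\{0,1\}$. Call $A$ \emph{null} if $m(A)=0$. If $A$ and $A'$ are null and $C=A\cup A'$, then
\[0=D(A,A',C)=2m(C)-m(C)^2=m(C).\]
So any union of one or more null sets is null.

\emph{Step 4: a variable without children.} Let $\mathcal M$ be the family of sets that are maximal under inclusion among those with $m=1$. It is nonempty by Step 1. For $M\in\mathcal M$, let $Z(M)$ be the union of the null subsets of $M$. It is empty or null, so $Z(M)\ne M$. We claim that for some $M\in\mathcal M$, some $j\in M\setminus Z(M)$ belongs to no other member of $\mathcal M$.

Suppose not. Form a list with one entry for each $M\in\mathcal M$, and a further entry $Z(M)$ for each $M\in\mathcal M$ with $Z(M)\ne\emptyset$. Let $r$ be its length. An index in $M$ also lies in $Z(M)$ or in another member of $\mathcal M$, so (\ref{eq:D}) applies.

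Consider a partition that contributes a nonzero term to $D$. No block contains two members of $\mathcal M$, since its union would be null by maximality. No block consists only of entries $Z(M)$, since its union would be null by Step 3. The partition therefore has exactly $|\mathcal M|$ blocks, and its term has sign $(-1)^{r-|\mathcal M|}$. So the nonzero terms cannot cancel. There is at least one, given by placing each $Z(M)$ in the block of its own $M$. Hence $D\ne0$, a contradiction.

\emph{Step 5: induction.} Take $M$ and $j$ from Step 4. Then $j\ne0$, because $\{0\}$ is null. For every set $A$ that contains $j$,
\[m(A)=1\iff A\subseteq M.\]
Indeed, if $m(A)=1$, then $A$ lies in a member of $\mathcal M$ containing $j$, which must be $M$. If $A\subseteq M$, then $A$ is not null, since $j\notin Z(M)$.

Steps 3 and 4 use only the values found in Step 1 and the identities (\ref{eq:D}). Both are inherited by the restriction of $m$ to subsets of $N\setminus\{j\}$. By induction on the number of variables, starting from $\{0\}$, that restriction has the form (\ref{eq:imset}) for some DAG on $N\setminus\{j\}$. Add the node $j$ with parents $M\setminus\{j\}$ and no children. The result is a DAG $R$ with $m=m_R$, and so $f=f_R$.
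\end{proof}

\subsection{Sufficiency for Theorem \ref{thm:main}}
Let $K$ be the set of functions $f:P\to[0,1]$ that satisfy (\ref{eq:N}) and (\ref{eq:H}). By Lemmas \ref{lem:eu}--\ref{lem:harm}, the DM's function belongs to $K$. Each constraint is a linear equation in finitely many values of $f$. So $K$ is convex, and it is compact in the product topology.

Let $f$ be an extreme point of $K$. Fix a binary $q$ and an action $a$, and write $t_y=\tau(q,(a,y))$. Because every profile comes from a binary dataset, (\ref{eq:H}) implies $f(s\cdot t)\le f(t)$ for all $s,t\in P$. When $f(t_y)>0$, define
\[f_y(s)=\frac{f(s\cdot t_y)}{f(t_y)}\in[0,1].\]
Then $f_y$ satisfies (\ref{eq:N}), by (\ref{eq:H}) for $f$ at the profile $t_y$. It satisfies (\ref{eq:H}) at $s$, by (\ref{eq:H}) for $f$ at the profile $s\cdot t_y$. So $f_y\in K$. When $f(t_y)=0$, we have $f(s\cdot t_y)=0$ for all $s$. Thus (\ref{eq:H}) can be written as
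\[f=\sum_{y:f(t_y)>0}f(t_y)\,f_y,\]
and the weights sum to one by (\ref{eq:N}). Since $f$ is extreme, each $f_y$ in the sum equals $f$. In either case, then, $f(s\cdot t_y)=f(s)f(t_y)$. As $t_y$ can be any profile, Lemmas \ref{lem:mono} and \ref{lem:dag} give $f=f_R$ for some DAG $R$.

By the Krein--Milman theorem, $K$ is the closed convex hull of its extreme points. There are finitely many, so their convex hull is already closed. The DM's function therefore equals $\sum_R\mu(R)f_R$ for some probability distribution $\mu$. By Lemmas \ref{lem:eu} and \ref{lem:local}, $\mu$ is a CPR. \hfill\qedsymbol

\subsection{Necessity and uniqueness for Theorem \ref{thm:main}}
Formula (\ref{eq:do}) is a prediction, as one sees by summing out the variables in an order that puts children before parents. A CPR thus satisfies Standard Choice and IIC by Lemmas \ref{lem:eu} and \ref{lem:local}. Each $f_R$ is multiplicative, so $U_{q\otimes q',u\otimes1}(a,a')=U_{q,u}(a)$. This gives IUR.

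Choices determine $f=\sum_R\mu(R)f_R$ on the open set $P$, and distinct monomials are linearly independent there. So two priors represent the same rule if and only if they give the same total weight to each monomial. Now $f_R=f_Q$ if and only if $m_R=m_Q$. On singletons these functions always agree. On larger sets, (\ref{eq:imset}) indicates whether some member of $A$ has all the others as parents in $R^*$. This is the characteristic imset of $R^*$, and two DAGs have the same characteristic imset if and only if they are Markov equivalent \citep{HLS2012}. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:single}}
[(i) $\implies$ (ii)] With a single graph, $U_{q\otimes q',u\otimes w}(a,a')=U_{q,u}(a)\,U_{q',w}(a')$. The second factor is positive, so Strong IUR holds. The other axioms follow from Theorem \ref{thm:main}.

[(ii) $\implies$ (i)] Apply Lemmas \ref{lem:eu}--\ref{lem:dag} in turn.

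[(i) $\implies$ (iii)] Let $\Theta_\X$ consist of the predictions $\prod_{j\ge1}k_j(x_j\mid x_{R(j)})$, where the $k_j$ are full-support conditional distributions. The likelihood separates across $j$ and $x_{R(j)}$. By Gibbs' inequality, its unique maximizer is (\ref{eq:do}).

[(iii) $\implies$ (i)] Lemmas \ref{lem:eu} and \ref{lem:local} give $\beta_q(x)=f(\tau(q,x))$, and $f>0$ because the members of $\Theta_\X$ have full support.

\emph{Step 1: predictions are gradients.} On any frame, define for $q\in(0,\infty)^\X$
\[\Lambda(q)=\max_{p\in\Theta_\X}\sum_xq(x)\log p(x).\]
This function is finite and convex, hence locally Lipschitz and differentiable almost everywhere. If $p$ attains the maximum at $q$, then $\log p$ is a subgradient at $q$. So wherever $\Lambda$ is differentiable, the maximizer is unique and equals the DM's prediction at the normalization of $q$.

Let $T_xq=(q(x_S))_{S\subseteq N}$, where the coordinate $S=\emptyset$ is now the total mass of $q$. The linear map $T_x$ takes $(0,\infty)^\X$ onto the open convex cone $C=\{\lambda(1,s):\lambda>0,\ s\in P\}$. Define $\gamma$ on $C$ by $\gamma(\lambda(1,s))=\log f(s)$. Then
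\begin{equation}\label{eq:grad}
\frac{\partial\Lambda}{\partial q(x)}=\gamma\circ T_x\quad\text{wherever $\Lambda$ is differentiable.}
\end{equation}
On a binary frame $T_x$ is invertible, so $\gamma$ is measurable and locally essentially bounded. We may therefore differentiate it in the sense of distributions. Composition with the linear surjection $T_x$ obeys the chain rule, and a distribution on $C$ is zero if its composition with $T_x$ is zero. Write $t$ for a point of $C$, $e_S$ for the unit vectors, and $\partial_S$ for $\partial/\partial t_S$.

\emph{Step 2: cross derivatives vanish.} Use a frame with three values for each variable. Fix $A,S\subseteq N$ with $S\not\subseteq A$, and take scenarios $x,x'$ that agree exactly on $A$. Let $\Delta_A=\sum_{B\subseteq A}\partial_B$. Writing $\delta$ for a point mass, we have $T_x\delta_{x'}=T_{x'}\delta_x=\sum_{B\subseteq A}e_B$. So (\ref{eq:grad}) and the symmetry of the second derivatives of $\Lambda$ give
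\[(\Delta_A\gamma)\circ T_x=(\Delta_A\gamma)\circ T_{x'}.\]
Choose $z_i\notin\{x_i,x_i'\}$ for each $i$. Let $\nu$ be the product of the signed measures $\nu_i=\delta_{x_i}-\delta_{z_i}$ for $i\in S$ and $\nu_i=\delta_{z_i}$ for $i\notin S$. Then $T_x\nu=e_S$. For $i\in S\setminus A$, the measure $\nu_i$ has total mass zero and no mass at $x_i'$, so $T_{x'}\nu=0$. Differentiating the last display in the direction $\nu$ yields $\partial_S\Delta_A\gamma=0$.

Since $\partial_B=\sum_{A\subseteq B}(-1)^{|B\setminus A|}\Delta_A$, it follows that $\partial_S\partial_B\gamma=0$ whenever $S\not\subseteq B$. Of two distinct sets, one is not contained in the other. So $\partial_S\partial_B\gamma=0$ for all $S\ne B$.

\emph{Step 3: $f$ is a monomial.} The function $\gamma$ is homogeneous of degree zero, so $\sum_St_S\partial_S\gamma=0$. Applying $\partial_B$ and using Step 2 gives $\partial_B(t_B\partial_B\gamma)=0$. The other partial derivatives of $t_B\partial_B\gamma$ vanish by Step 2. As $C$ is connected, $t_B\partial_B\gamma$ equals a constant $\alpha_B$. Hence, for some $\kappa>0$,
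\[\gamma(t)=\log\kappa+\sum_B\alpha_B\log t_B\quad\text{almost everywhere.}\]
On a binary frame, the gradient of the locally Lipschitz function $\Lambda$ thus agrees almost everywhere with a continuous function. So $\Lambda$ is continuously differentiable with that gradient, and (\ref{eq:grad}) holds at every point. We conclude that $f(s)=\kappa\prod_{S\ne\emptyset}s_S^{\alpha_S}$ on all of $P$.

Finally, take the uniform dataset with $k_i\in\{2,3\}$ values for variable $i$. Predicted probabilities sum to one, so $\kappa\,k_0^{-m(\{0\})}\prod_{i\ge1}k_i^{1-m(\{i\})}=1$. Varying one $k_i$ at a time shows that every exponent here is zero. So $\kappa=1$, and Lemma \ref{lem:dag} gives $f=f_R$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:endo}}
Suppose that $\sigma$ has an Endogenous CPR $\mu$, and let $q^\epsilon$ be the dataset generated by $\sigma^\epsilon$. Then
\[\log\frac{\sigma^\epsilon(a)}{\sigma^\epsilon(b)}-\log\frac{q(a)}{q(b)}=\epsilon\big[U_{q^\epsilon,v}(a)-U_{q^\epsilon,v}(b)\big].\]
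The bracket is at most $2\max|v|$ in absolute value, so $q^\epsilon\to q$ whichever equilibria are played. By continuity of (\ref{eq:do}),
\begin{equation}\label{eq:L}
L_{q,v}(a,b)=U_{q,v}(a)-U_{q,v}(b).
\end{equation}
This gives LGD and shows that $c^\sigma(q,v)=\argmax U_{q,v}$. Theorems \ref{thm:main} and \ref{thm:single} concern only the correspondence $c$, so they apply to $c^\sigma$. They give the remaining axioms, uniqueness, and the claim about degenerate priors.

Conversely, suppose that the axioms hold. Theorem \ref{thm:main} gives a prior $\mu$ with $c^\sigma(q,v)=\argmax U_{q,v}$. Let $w(a)=-U_{q,v}(a)$. Every action belongs to $c^\sigma(q,v+w)$, so $L_{q,v+w}$ is identically zero. Part (i) of LGD now gives (\ref{eq:L}), and part (ii) shows that $\mu$ is an Endogenous CPR. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:perfect}}
Let $\hat q_R(x)=q(x_0)\,q_R(x_{-0}\mid do(x_0))$. Suppose that $R^*$ is perfect, and order the nodes so that parents in $R^*$ precede children. The parents of $j$ are mutually adjacent. So if there are any, they lie in $R^*(i)\cup\{i\}$, where $i$ is the last of them. By induction, $\hat q_R$ and $q$ have the same marginal on every set $R^*(j)\cup\{j\}$. This proves one direction.

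Conversely, suppose that the DM is right on average. Applying this to $q$ and to $q\otimes q$ gives
\[\sum_R\mu(R)\hat q_R(x_k)=q(x_k)\quad\text{and}\quad\sum_R\mu(R)\hat q_R(x_k)^2=q(x_k)^2\]
for each $k\ge1$. The variance is zero, so $\hat q_R(x_k)=q(x_k)$ for every $q$ whenever $\mu(R)>0$.

Suppose that such an $R^*$ has a v-collider $i\to k\leftarrow j$. Take a dataset on $\{0,1\}^N$ in which these three variables are jointly independent of the rest. Let $x_i$ and $x_j$ be uniform, and equal with probability $3/4$. Let $x_k=1$ with probability $3/4$ if they are equal and $1/4$ otherwise. Then $x_k=1$ has probability $5/8$ under $q$. Under $\hat q_R$, the variables $x_i$ and $x_j$ are independent and that probability is $1/2$, a contradiction. \hfill\qedsymbol

\section{Examples}\label{app:ex}
In both examples $n=1$, and the DM maximizes expected payoff under the stated prediction.

\subsection{Violating IIC}
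Let $\beta_q(y\mid a)$ be proportional to $\sqrt{q(y\mid a)}$. Predictions multiply across unrelated records, so Strong IUR holds. Refining $q(\cdot\mid a)=(\frac12,\frac12)$ to $(\frac12,\frac14,\frac14)$ lowers the predicted probability of the first value from $\frac12$ to $\sqrt2-1$. So IIC fails.

\subsection{Violating IUR}
Let $\beta_q$ be given by (\ref{eq:cursed}) with $\chi=1-q(a)$, so that the DM trusts the records of an action more when it is more frequent. This depends only on the profile, so IIC holds. Adding unrelated records with two equally frequent actions halves the weight on $q(y\mid a)$. So IUR fails.

\end{document}
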